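\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{\xi^\star}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Value of Recourse in Clairvoyant\\ Consistent Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clairvoyant algorithm knows the whole arrival sequence and maintains at most $k$ arrived elements of high monotone submodular value, making at most $C$ changes per arrival. Balkanski et al.\ showed that the approximation thresholds for constant $C$ are $\xs\approx0.7942$ with randomization and $3/4$ without it. To come within $\eps$ of these values, their algorithms make $O(\eps^{-2})$ and $O(\eps^{-3}\log(1/\eps))$ changes per arrival.

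We show that both thresholds are attained exactly, with an absolute constant number of changes. More generally, for every $C$ between an absolute constant and $k$, the optimal ratio is $\xs+\Theta(C/k)$ for randomized algorithms and $3/4+\Theta(C^2/k^2)$ for deterministic algorithms. The deterministic proof is self-contained. In particular, it does not use the machine-checked theorem on which the earlier $3/4-\eps$ guarantee rests.
\end{abstract}

\section{Introduction}

A consistent algorithm keeps a good solution to a growing instance while editing it only slightly after each arrival. For monotone submodular maximization, Balkanski et al.~\cite{B26} measured the price of this requirement in isolation, by giving the algorithm the entire future and unlimited computation. They found the best ratios that constant recourse can approach. The recourse of their algorithms, however, diverges as the ratio nears the threshold, and their impossibility results do not say whether it must. We therefore ask:
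\begin{quote}
\emph{How does the best approximation ratio depend on the number of changes allowed per arrival?}
\end{quote}

\subsection{The Model}

We use the model of \cite{B26}. The function $f$ is nonnegative, monotone and submodular, and both $f$ and the stream $x_1,\dots,x_n$ are known in advance. Let $X_t=\{x_1,\dots,x_t\}$, and let $\opt_t$ be the largest value of at most $k$ elements of $X_t$. A \emph{trajectory} is a sequence of sets $S_t\subseteq X_t$ with $|S_t|\le k$. Its \emph{recourse} is $\max_t|S_t\triangle S_{t-1}|$, where $S_0=\varnothing$.
\begin{itemize}
\item \textbf{Approximation.} An algorithm has ratio $\alpha$ if $\E f(S_t)\ge\alpha\,\opt_t$ for every instance and every $t$.
\item \textbf{Consistency.} It is $C$-consistent if every trajectory it can output has recourse at most $C$.
\end{itemize}

We assume $f(\varnothing)=0$, since adding a constant only improves ratios, and write $f(A\mid B)=f(A\cup B)-f(B)$. We freely pad sets with worthless dummies, and make sets disjoint by using parallel copies of shared elements. Undoing either operation preserves values and does not increase sizes or recourse.

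For a submodular $g$, the \emph{marginal vector} $c$ of a set $Y$ over a set $W$ lists the gains from adding the elements of $Y$ to $W$ in a fixed order. It satisfies $g(W\cup Y')\ge g(W)+c(Y')$ for $Y'\subseteq Y$, with equality for $Y'=Y$. Hence a uniformly random $Y'\subseteq Y$ of size $\theta|Y|$ satisfies
\begin{equation}\label{eq:avg}
\E\,g(W\cup Y')\ge(1-\theta)g(W)+\theta g(W\cup Y).
\end{equation}

\subsection{Results and Techniques}

\begin{table}[t]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
&recourse for loss $\eps$ \cite{B26}&recourse for no loss&best ratio, $C_0\le C\le k$\\
\midrule
randomized&$O(\eps^{-2})$&$O(1)$&$\xs+\Theta(C/k)$\\
deterministic&$O(\eps^{-3}\log(1/\eps))$&$O(1)$&$3/4+\Theta(C^2/k^2)$\\
\bottomrule
\end{tabular}
\caption{Overview. The last two columns are new, except for the upper bound $\xs+O(C/k)$.}
\end{table}

Let $\xs$ be the root of $89\xi^4-44\xi^3-19\xi^2-3\xi+1$ in $(1/2,1)$. Below, $C_0$ is an absolute constant.

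\medskip\noindent\textbf{Main Result 1 (Randomized trade-off; Theorems~\ref{thm:rub} and~\ref{thm:rand}).}
\emph{For $C_0\le C\le k$, the best ratio of a randomized $C$-consistent clairvoyant algorithm is $\xs+\Theta(C/k)$.}
\medskip

We apply minimax duality to the whole stream, so that the adversary first announces a distribution over evaluation times. Transitions can then be placed where this distribution is light. The remaining losses are all proportional to how far the distribution is spread in time within a window. We show that on nearly tight instances this spread also yields a larger gain, because it gives the algorithm time to drift between two solutions.

\medskip\noindent\textbf{Main Result 2 (Deterministic trade-off; Theorems~\ref{thm:dub} and~\ref{thm:det}).}
\emph{For $C_0\le C\le k$, the best ratio of a deterministic $C$-consistent clairvoyant algorithm is $3/4+\Theta(C^2/k^2)$.}
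\medskip

Here we separate two kinds of windows. If the optimum grows noticeably, we construct a certificate in the sense of \cite{B26} at a level strictly above $3/4$, and the reserve pays for all rounding losses. If the optimum barely grows, no constant reserve is available. We then round without loss, and show that a transition can be made either before the growth or after it.

\paragraph{Discussion.}
For $k<C_0$ one can recompute an optimum after every arrival. Thus \emph{ratios exactly $\xs$ and $3/4$ are achieved with recourse $2C_0$ for every $k$}. The earlier deterministic guarantee relies on a Lean proof \cite[Theorem~7]{B26}, and its authors ask for a readable argument. Appendix~\ref{app:det} gives a complete written proof of the $3/4$ guarantee. It needs certificates only for windows in which the optimum grows.

\paragraph{Open Problems.}
Our $C_0$ is very large, and we do not know the smallest recourse that attains either threshold. The constants hidden in $\Theta(\cdot)$ are also undetermined.

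\subsection{Related Work}

\paragraph{Consistent Submodular Maximization.}
The problem was introduced without foresight in \cite{D24}. There the randomized threshold is $2/3$ with unlimited computation \cite{D25} and $2-\sqrt2$ with polynomially many queries \cite{FZT26}. With lookahead, Aggarwal~\cite{A26} obtains $1-1/e-\eps$ using polynomially many queries and recourse polynomial in $1/\eps$. Our algorithms, like those of \cite{B26}, are information-theoretic. From \cite{B26} we take the interval formulation, mixtures and certificates, the grid instance, the forcing of large elements, and the rule of moving while the optimum grows slowly. Our randomized buffer uses the threshold rule of streaming algorithms \cite{BMKK14}.

\paragraph{Reconfiguration and Simultaneous Rounding.}
Ohsaka and Matsuoka~\cite{OM22} study valuable paths between two sets, and observe a $3/4$ barrier for paths inside their union. Udwani~\cite{U18} finds subsets that keep a proportional share of several submodular objectives. Aggarwal~\cite{A26} does so by rounding a basic solution of a linear program, as we do in Lemma~\ref{lem:lp}.

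\section{The Tight Randomized Trade-off}

\subsection{The Impossibility Result and Interval Selection}

We use two results of Balkanski et al.

\begin{theorem}[{\cite[Theorem~1]{B26}}]\label{thm:rub}
For $1\le C\le k$, every randomized $C$-consistent clairvoyant algorithm has ratio at most $\xs+O(C/k)$, even for coverage functions.
\end{theorem}

\begin{lemma}[{\cite[Lemmas~3 and~4]{B26}}]\label{lem:interval}
Take finitely many intervals $[\ell_i,r_i]\subseteq[0,\infty)$ and a random index $J$. Then
\[
\E\ell_J+\max_i\E\bigl|[\ell_i,r_i]\cap[\ell_J,\infty)\bigr|\ \ge\ \xs\,\E r_J .
\]
\end{lemma}

\subsection{Overview of the Randomized Algorithm}

\begin{theorem}\label{thm:rand}
For $C_0\le C\le k$, some randomized $C$-consistent clairvoyant algorithm has ratio $\xs+\Omega(C/k)$.
\end{theorem}

The main step is the following statement about one window. Its term $|t-t_0|$ pays for the transitions between windows, and its term $1$ gives the improvement over $\xs$.

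\begin{lemma}\label{lem:window}
There are constants $\delta_0,c\in(0,0.005)$ with the following property. Let $L\le\delta_0k$. On a window of at most $L$ consecutive times, let $\beta_t\ge0$ be weights that vanish where $\opt_t=0$. Then some trajectory on the window with recourse at most $8k/L$, and some $t_0$, satisfy
\[
\sum_t\beta_t\Bigl(\frac{f(S_t)}{\opt_t}-\xs\Bigr)\ \ge\ \frac cL\sum_t\beta_t\,(1+|t-t_0|).
\]
\end{lemma}

Appendix~\ref{app:rand} proves the lemma and derives the theorem.

\section{The Tight Deterministic Trade-off}

\subsection{Impossibility for Deterministic Algorithms}

The grid instance of \cite{B26} gives the bound $3/4+O(C/k)$ there. Smaller increments sharpen it.

\begin{theorem}\label{thm:dub}
For $1\le C\le k$, every deterministic $C$-consistent clairvoyant algorithm has ratio at most $3/4+O(C^2/k^2)$, even for coverage functions.
\end{theorem}
\begin{proof}
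We may assume that $C\le k/4$ and that the ratio is at least $3/4$. Put $k$ items in each cell of a $k\times k$ grid. The $k$ rows arrive first. In stage $j=1,\dots,k^2$, a new version of each column arrives, covering the column and the first $j$ items of a list private to that column. Divide all values by $k^3$. During stage $j$ the optimum is at least $1+(j-1)/k^2$, and a solution with $xk$ rows is worth at most $1-x(1-x)+(1-x)j/k^2$.

After the rows, $x\ge3/4$. At the end the optimum is $2$ and the solution is worth at most $1+(1-x)^2$, so $x<1/2$. When $x$ first drops below $1/2$, it is at least $1/2-C/k\ge1/4$. The value at that moment is at most $(3/4+C^2/k^2)(1+j/k^2)$, so the ratio is at most $(3/4+C^2/k^2)(1+k^{-2})$.
\end{proof}

\subsection{Framework for Deterministic Algorithms: Reserves and Crossings}

\begin{theorem}\label{thm:det}
For $C_0\le C\le k$, some deterministic $C$-consistent clairvoyant algorithm has ratio $3/4+\Omega(C^2/k^2)$.
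\end{theorem}

From now on $\eta=10^{-4}$.

\paragraph{Certificates with a reserve.}
We slightly generalize the definitions of \cite{B26}. Fix a finite family $\mathcal F$ of sets and a chain $\varnothing=R_0\subseteq\dots\subseteq R_M$. At \emph{stage} $j$, let $P_j=\max_{O\in\mathcal F}f(O\cup R_j)>0$, and fix a maximizer $O_j$. A \emph{mixture} $T$ is a list of entries $(O_j,z)$ with nonnegative weights $z$ of total at most one. Let $H_j(T)$ be the expected value of the union of $R_j$ with the entries drawn, when each is drawn independently with probability equal to its weight. A \emph{certificate of level $\alpha$} consists of:
\begin{itemize}
\item an \emph{anchor} $T$ with $H_j(T)\ge\alpha P_j$ for all $j$;
\item a polygonal \emph{entry} from $(O_0,1)$ to $T$ along which $H_0\ge\alpha P_0$;
\item a polygonal \emph{exit} from $T$ to $(O_M,1)$ along which $H_M\ge\alpha P_M$.
\end{itemize}

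\begin{lemma}\label{lem:cert}
There is a constant $c_0\in(0,1/20)$ such that, whenever $P_M\ge(1+\eta)P_0$, there is a certificate of level $3/4+c_0$ with $O(1)$ entries and segments.
\end{lemma}

\paragraph{Crossings.}
Let $k$ be large. Fix an integer $s$ with $10^6\le s\le k/100$, and put $\sigma=s/k$ and $\alpha=3/4+\sigma^2/5$. A \emph{path} is a sequence of $O(k)$ sets of size at most $k$. Consecutive sets differ in $O(1)$ elements, except that one step may change $O(s)$ elements. A \emph{core} is a set $G$ of size $\lceil0.8k\rceil$, and its \emph{density} is $f(G)k/|G|$. The \emph{excess} of a subset $R$ of a $k$-set $H$ is $f(R)-f(H)|R|/k$.

\begin{lemma}\label{lem:cross}
Let $G$ be a core and $H$ a $k$-set.
\begin{enumerate}
\item[(a)] Let $0\le\zeta\le10^{-3}$ and $p>0$. If $f(H)\ge(1-\zeta)p$ and $G$ has density at least $(1+3\zeta)p$, then a path inside $G\cup H$ with values at least $\alpha p$ joins $G$ and $H$.
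\item[(b)] Let $f(H)=1$ and $0\le\Gamma\le\eta$, and let $G$ have density at least $1-1.01\Gamma$. Let $R\subseteq H$ have size at most $\eta k$ and excess in $[-20\Gamma,20\Gamma]$. Then one of the following exists:
\begin{itemize}
\item an \emph{early} path from $G$ to $H\setminus R$, inside $G\cup(H\setminus R)$, with values at least $\alpha e^{-\Gamma}$;
\item a \emph{late} path from $G$ to $H$, inside $G\cup H$, with values at least $\alpha e^{\Gamma/100}$.
\end{itemize}
\end{enumerate}
\end{lemma}

In (b), $R$ will consist of recent arrivals, during which the optimum grew by the factor $e^\Gamma$. Appendix~\ref{app:det} proves both lemmas and assembles them into a schedule.

\section*{AI Disclosure}
This paper was written by an AI model. Its proofs have not been checked by a proof assistant.

\appendix

\section{Proofs for the Tight Randomized Trade-off}\label{app:rand}

\subsection{One Window: Proof of Lemma~\ref{lem:window}}

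Put $\delta=L/k$. Hidden constants are absolute, and $\delta_0$ is chosen last. Let time $0$ be the first time of positive weight, and scale so that $\opt_0=1$. At earlier times, hold the arrived part of the set used at time $0$.

\paragraph{The buffer.}
Let $\mu=30/k$ and $R_0=\varnothing$. Obtain $R_t$ from $R_{t-1}$ by adding $x_t$ exactly when $f(x_t\mid R_{t-1})\ge\mu$. Then $\ell_t=f(R_t)-\mu|R_t|$ is nonnegative and nondecreasing, and $\opt_t\le1+f(R_t)+30\delta$.

All our trajectories contain $R_t$. At times with $f(R_t)\ge0.8\,\opt_t$, the required inequality therefore holds term by term for any $t_0$ in the window. Discard these times; if no weight remains, hold $R_t$. Otherwise draw $J$ from the remaining times with probability proportional to $\beta_t/\opt_t$, and let $I$ be an independent copy. On the support of $J$ we have $1\le\opt_t\le6$.

\paragraph{The intervals.}
For $i$ in the support, let $O_i\subseteq X_i\setminus R_i$ maximize $f(O_i\mid R_i)$ among sets of size $k-|R_i|$. Put $g_i=f(O_i\mid R_i)$ and $r_i=\ell_i+g_i$. By \eqref{eq:avg}, $f(O_i\cup R_i)\ge(1-|R_i|/k)\opt_i$. Consequently
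\[
g_i\ge0.19,\qquad 0.99\le r_i\le6,\qquad \opt_i\le r_i+36|R_i|/k .
\]
As $36\xs<30$, every $S\supseteq R_i$ satisfies $f(S)-\xs\opt_i\ge\ell_i+f(S\mid R_i)-\xs r_i$.

Let $\widehat M$ be the maximum of $\E f(S_J\mid R_J)$ over trajectories that contain the buffer and have recourse at most $8k/L$. Since $1\le\opt_J\le6$, it suffices to find $t_0$ in the window with
\begin{equation}\label{eq:goal}
\E\ell_J+\widehat M-\xs\E r_J=\Omega\bigl((1+\E|J-t_0|)/L\bigr).
\end{equation}

Write $w(i,j)=|[\ell_i,r_i]\cap[\ell_j,\infty)|$, $M_i=\E w(i,J)$ and $a(i,j)=f(O_i\cap X_j\mid R_j)$. Then
\begin{equation}\label{eq:a}
a(i,j)\ge w(i,j)-\mu|i-j|.
\end{equation}
Indeed, for $j\le i$, each of the at most $i-j$ missing elements has marginal value below $\mu$ over $R_i$, so $a(i,j)\ge g_i-\mu(i-j)$. For $j>i$, we have $a(i,j)\ge0$ and $a(i,j)\ge f(O_i\cup R_i)-f(R_j)\ge r_i-\ell_j-\mu(j-i)$.

\paragraph{Drifting between two candidates.}
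Let $e\le h$ lie in the support, and let $x=x(t)\in[0,1]$ be $(1/L)$-Lipschitz. Order $O_e$ and $O_h$ independently at random. At time $t$, take their prefixes of lengths $\lfloor(1-x)(|O_e|-|t-e|)\rfloor$ and $\lfloor x(|O_h|-|t-h|)\rfloor$. Hold the arrived elements of these prefixes together with $R_t$. This is feasible because $|O_i|-|t-i|\le k-|R_t|$, and the recourse is at most $2k/L+6$.

Put $o=f(O_e\mid R_h)$ and $b=w(h,j)-\mu|h-j|$. Over $R_j$, the sets $O_e\cap X_j$, $O_h\cap X_j$ and their union have marginal values at least $a(e,j)$, $b$ and $a(e,j)+b-o$. For $j\le h$, the last bound follows from $f(O_h\cap X_j\mid R_h\cup O_e)\ge b-o$. For $j>h$, it follows from $a(e,j)\le o$. Applying \eqref{eq:avg} twice gives, for $j$ in the support and $x=x(j)$,
\begin{equation}\label{eq:drift}
\E f(S_j\mid R_j)\ge(1-x)a(e,j)+x\,w(h,j)-x(1-x)o-O\Bigl(\frac{1+(1-x)|j-e|+x|j-h|}k\Bigr).
\end{equation}
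Taking $x\equiv0$ shows that, for every $i$ in the support,
\begin{equation}\label{eq:single}
\widehat M\ge M_i-O\bigl((1+\E|J-i|)/k\bigr).
\end{equation}
The last time $m$ of the support has $M_m=g_m$, so $\widehat M\ge0.1$.

Let $F=\E\ell_J+\max_iM_i$. If $F\ge0.797\,\E r_J$, then the left side of \eqref{eq:goal} is at least $0.002$ by \eqref{eq:single}, and we are done. Assume from now on that $F<0.797\,\E r_J$.

\paragraph{Structure of nearly tight instances.}
Let $q_1\le\dots\le q_5$ be the first times at which the distribution function of $J$ reaches $\eta$, $2\eta$, $1-3\eta$, $1-2\eta$ and $1-\eta$. Each of the events $J\le q_1$, $J\in[q_i,q_{i+1}]$ and $J\ge q_5$ has probability at least $\eta$. Choose $e\in[q_1,q_2]$ and $h\in[q_4,q_5]$ in the support, maximizing $M_e$ and $M_h$. We claim that
\begin{equation}\label{eq:structure}
r_e\le\ell_{q_3}\qquad\text{and}\qquad g_e-g_h\ge0.1 .
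\end{equation}

For the first claim, use $\ell_j+w(i,j)\ge r_i-(\ell_i-\ell_j)^+$. With $i=e$ it gives $F\ge r_e-12\eta$. With $i=I$, and $W$ the distribution function of $\ell_J$, it gives
\[
\E r_J-F\le\E(\ell_I-\ell_J)^+=\int_0^6W(1-W)\le\ell_{q_3}/4+18\eta .
\]
If $\ell_{q_3}<r_e$, these bounds yield $F\ge0.8\,\E r_J-17\eta$, a contradiction.

For the second claim, note that $O_j\cap X_e$ is a feasible choice at time $e$ whenever $j\ge e$. So \eqref{eq:a} gives $g_j\le g_e+30\delta$ for these $j$, and $\E g_J\le g_e+30\delta+12\eta$. Also $M_h\ge g_h-12\eta$. Hence $0.2<\E r_J-F\le g_e-g_h+30\delta+24\eta$, proving \eqref{eq:structure}.

\paragraph{The gain from drifting.}
Define the spread
\[
T=\bigl(\E(q_1-J)^++q_5-q_1+\E(J-q_5)^+\bigr)/L .
\]
Then $\E|J-t|\le TL$ for $t\in[q_1,q_5]$, and $\E|I-J|\le2TL$. Moreover $TL\ge1$, because $e\ne h$.

Let $\Delta(j)=w(h,j)-w(e,j)$. It is nondecreasing up to $h$. By \eqref{eq:structure}, it is at most $-0.1$ up to $e$, at least $0.1$ on $[q_3,h]$, and nonnegative after $h$. Let $t_0\in(e,q_3]$ be the first time with $\Delta\ge0$. We apply \eqref{eq:drift} four times:
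\begin{itemize}
\item to the pair $(e,h)$, with $x=(t-t_0)^+/L$ and with $x=1-(t_0-t)^+/L$;
\item to the pair $(e,m)$, with $x=(t-q_3)^+/L$, noting that $w(m,\cdot)=g_m$ on the support;
\item with $x\equiv0$, noting that $w(e,j)=0$ and $a(e,j)\ge o$ for $j\in[q_3,q_4]$.
\end{itemize}
Here $o=f(O_e\mid R_h)\ge f(O_e\mid R_m)$. Up to errors $O(\delta T)$, we obtain
\begin{align*}
\widehat M-M_e&\ge0.1\,\eta(q_3-t_0)/L-o,\\
\widehat M-M_h&\ge0.1\bigl(\E(q_1-J)^++\eta(t_0-q_1)\bigr)/L-o,\\
\widehat M-M_e&\ge0.1\bigl(\eta(q_5-q_3)+\E(J-q_5)^+\bigr)/L-o,\\
\widehat M-M_e&\ge\eta o .
\end{align*}
Let $\Lambda=\widehat M-\min\{M_e,M_h\}$. Adding the first three lines to $3/\eta$ times the last gives $(3+3/\eta)\Lambda\ge0.1\eta T-O(\delta T)$. Thus $\Lambda=\Omega(T)$, and the choice of $e$ and $h$ implies $\E(\widehat M-M_I)^+\ge\eta\Lambda=\Omega(T)$.

\paragraph{Applying the interval bound.}
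Keep the left endpoints and change the lengths. If $M_i\le\widehat M$, use length $g_i'=g_i+\widehat M-M_i$. Otherwise use $g'_i=g_i\widehat M/M_i\ge g_i-60(M_i-\widehat M)$. As a function of the length, $M_i$ is convex, $1$-Lipschitz and zero at zero. So every new interval has expected length at most $\widehat M$ to the right of $\ell_J$. By \eqref{eq:single}, $\E g_I'\ge\E g_I+\Omega(T)-O(\delta T)$. Lemma~\ref{lem:interval} for the new intervals now gives
\[
\E\ell_J+\widehat M\ge\xs\E r_J+\Omega(T).
\]
Since $1+\E|J-t_0|\le2TL$, this proves \eqref{eq:goal}.\qed

\subsection{Combining the Windows: Proof of Theorem~\ref{thm:rand}}

Fix weights $\beta_t\ge0$ on the times with $\opt_t>0$. Cut the stream into slots of $u$ arrivals, and group them into blocks of $N=8\lceil32/c\rceil$ slots, padding with weightless dummies. Put $L=2Nu$. Call the lightest slot of each block its \emph{gap}. Removing the gaps leaves windows of length at most $L$, to which we apply Lemma~\ref{lem:window}. During a gap, move at an even pace from the last set of one window to the first set of the next, deletions first, and hold only the elements that have arrived. The recourse is $O(k/u)$.

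Consider a gap of weight $\omega$. One adjacent window contains at least $(N-1)/2$ slots of the same block, each of weight at least $\omega$. At least $N/8$ of them are at distance at least $Nu/8$ from that window's $t_0$. Its term $(c/L)\sum_t\beta_t|t-t_0|$ is therefore at least $cN\omega/128\ge2\omega$. Each window is charged by at most two gaps, so these terms add up to at least the total weight of the gaps. Hence
\[
\sum_t\beta_tf(S_t)/\opt_t\ge(\xs+c/L)\sum_t\beta_t .
\]
Choose $u=\Theta(k/C)$ so that the recourse is at most $C$. Then $L\le\delta_0k$ for $C\ge C_0$. There are finitely many trajectories, so the minimax theorem gives a distribution over those of recourse at most $C$ with ratio $\xs+c/L$ at every time.\qed

\section{Proofs for the Tight Deterministic Trade-off}\label{app:det}

\subsection{Certificates with a Reserve: Proof of Lemma~\ref{lem:cert}}

Scale so that $P_0=1$, and write $g_j=P_j-f(R_j)=1-d_j$. Both $P_j$ and $d_j$ are nondecreasing. Call $D_j(T)=P_j-H_j(T)$ the \emph{deficit} of stage $j$, and $D_j(T)-P_j/4$ its \emph{need}. Since $D_j\le1$, every mixture has level $4/5$ at stages with $P_j>5$, and we discard those stages. Let $\theta>0$ be a small constant.

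Submodularity and monotonicity give two rules, in the spirit of the prefix and suffix bounds of \cite{B26}.
\begin{enumerate}
\item[(R1)] For $i\le j$, appending entries lowers $D_i$ at least as much as it lowers $D_j$.
\item[(R2)] For $j\ge c$, appending $(O_c,z)$ leaves a deficit of at most $(1-z)D_j+z(P_j-P_c)$ at stage $j$.
\end{enumerate}

\paragraph{Choosing a base.}
Call stage $j$ \emph{admissible} if $d_j\le0.22$ and $P_j\ge\max\{1+1.5d_j,\,7.75d_j\}$. We maintain an admissible stage $a$, initially $0$. Write $A,P,g,d$ for $O_a,P_a,g_a,d_a$, and put $r_j=f(A\mid R_j)$. The mixture $(A,y)$ has deficits $D_j(y)=g_j-yr_j$, and we denote its needs by $\nu_j(y)$. For $j\ge a$ we have $f(A\cup R_j)\ge P$, that is,
\begin{equation}\label{eq:P}
P_j\ge P+g_j-r_j .
\end{equation}
While some admissible $h>a$ satisfies
\begin{equation}\label{eq:switch}
r_h<1-2.5d_h-2d-\theta,
\end{equation}
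replace $a$ by $h$. By \eqref{eq:P} each replacement raises $P$ by at least $\theta$, so there are at most $4/\theta$ of them.

Each replacement is a safe segment of the entry. By (R1) and (R2), the mixture $(A,y),(O_h,1-y)$ has $H_0\ge yg+(1-y)D_h(y)\ge\Phi+\theta y(1-y)$, where
\[
\Phi=1-yd-(1-y)d_h-y(1-y)(1-2.5d_h-2d).
\]
This is affine in $d\in[0,d_h]$. At $d=d_h$ it is at least $3/4+d_h/8$. At $d=0$ it is at least $1-(1-1.5d_h)^2/(4-10d_h)$, which is at least $3/4$ because $d_h<2/9$. Also $\Phi\ge0.78$ for $y\in\{0,1\}$. By compactness, $H_0$ exceeds $3/4$ by a positive constant.

Fix the final base. Call a stage $j\ge a$ \emph{high} if $g_j\ge0.84$, and \emph{low} otherwise. Define
\[
n_0(y)=3/4-gy,\qquad n_1(y)=n_0(y)+2.5\,(y-0.55)^+(0.16-d)^+ .
\]
Stages $j<a$ have $r_j\ge g$, so $\nu_j(y)\le n_0(y)$.

A high stage cannot satisfy \eqref{eq:switch}, since \eqref{eq:P} would make it admissible and later than $a$. Substitute \eqref{eq:P}, $P\ge1+1.5d$ and the negation of \eqref{eq:switch}. For $y\in[1/2,5/8]$ this gives
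\[
\nu_j(y)\le n_0(y)+2.5(y-0.55)d_j-(7/8-y)d+(y-1/4)\theta .
\]
The same substitution in $D_j(5/8)-\frac38P_j\le\frac58g_j-\frac14r_j-\frac38P$ bounds this quantity by $\theta/4$. Thus
\begin{equation}\label{eq:high}
\text{for high }j:\qquad\nu_j(y)<n_1(y)+\theta\ \text{ on }[\tfrac12,\tfrac58],\qquad D_j(\tfrac58)\le(\tfrac38+\theta)P_j .
\end{equation}
We also claim that
\begin{equation}\label{eq:low}
\text{for low }j:\qquad D_j(\tfrac12)\le0.44P_j .
\end{equation}
If not, \eqref{eq:P} gives $0\le r_j<2-\frac{28}3d_j-11d$. This implies $d_j<3/14$ and, as $d_j>0.16$, also \eqref{eq:switch}. Moreover $0.44P_j<D_j(1/2)\le(P_j-d_j)/2$ gives $P_j>8d_j$. So $j$ is admissible and would have replaced $a$.

\paragraph{Small needs imply small deficits.}
Put $\rho(y)=b/(1+y)^2$, where $b=0.993$ for $y<0.55$ and $b=0.997$ otherwise. We claim that $D_j(y)\le\rho(y)P_j$ in each of two cases:
\begin{enumerate}
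\item[(i)] $y\in[1/2,5/8]$, the stage $j$ is low, and $\nu_j(y)\le n_1(y)+\theta$;
\item[(ii)] $y\in[5/8,0.98]$, $j\ge a$, and $\nu_j(y)\le n_0(y)$.
\end{enumerate}
Set $(n,\hat g)=(n_1(y),0.84)$ in case (i), and $(n,\hat g)=(n_0(y),\max\{g,0.84\})$ in case (ii). Let $\underline P\le P$ be the piecewise affine function of $d$ through $(0,1)$, $(0.16,1.24)$ and $(0.22,1.7)$. With $U=y\underline P-(1-y)\hat g$, inequality \eqref{eq:P} and the hypothesis give
\[
D_j(y)\le yP_j-U,\qquad D_j(y)\le P_j/4+n+\theta .
\]
Let $\rho'=\rho(y)-\theta\in[1/4,y]$, and combine these bounds with weights $\rho'-1/4$ and $y-\rho'$. As $P_j\ge1$, the claim follows once
\[
n(y-1/4)\le(\rho'-1/4)(n+U).
\]
Both sides are piecewise affine in $d$, so it suffices to check $d\in\{0,0.16,0.22\}$. There $n+U>0$, and we must show that $\bar\rho=1/4+n(y-1/4)/(n+U)$ is at most $\rho'$.
\begin{center}\small
\begin{tabular}{@{}llllll@{}}
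\toprule
$d$&range of $y$&$n$&$n+U$&bound on $\bar\rho$&bound on $\bar\rho(1+y)^2$\\
\midrule
$0$&$[.5,.55]$&$.75-y$&$.84y-.09$&$.71-.54y$&$.9923$\\
$0$&$[.55,.625]$&$.53-.6y$&$1.24y-.31$&$(.84-.6y)/1.24$&$.991$\\
$0$&$[.625,.98]$&$.75-y$&$y-.25$&$1-y$&$.991$\\
$.16$&$[.5,.98]$&$.75-.84y$&$1.24y-.09$&$.635-.415y$&$.996$ ($.978$ if $y\le.55$)\\
$.22$&$[.5,.98]$&$.75-.78y$&$1.76y-.09$&$.56-.32y$&$.986$\\
\bottomrule
\end{tabular}
\end{center}
In rows two and three the bound on $\bar\rho$ is an identity. In the other rows, the difference between the bound and $\bar\rho$, multiplied by $n+U$, is respectively
\[
.5464y^2-.565y+.1461,\qquad .3254y^2-.44525y+.15285,\qquad .2168y^2-.3706y+.1596 .
\]
Each has negative discriminant. The last column uses $(u-vy)(1+y)^2\le4(u+v)^3/(27v^2)$, except in row three and in the parenthesis, where the product is monotone. The claim follows for small $\theta$.

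\paragraph{The anchor.}
Let $x$ be the least point of $[1/2,0.98]$ at which $\max_{j\ge a}\nu_j(x)$ is at least $n_1(x)+\theta$ (if $x<5/8$) or at least $n_0(x)$ (if $x\ge5/8$). If there is no such point, put $x=0.98$ and use the anchor $(A,x)$. In that case all needs are at most $n_0(0.98)<-0.01$, and $H_0>0.76$ on the segment from $(A,1)$. In either case, continuity, \eqref{eq:high}, \eqref{eq:low} and the claim give
\begin{equation}\label{eq:track}
D_j(y)\le\rho(y)P_j\qquad\text{for }j\ge a,\ y\in[\tfrac12,x],\text{ unless $j$ is high and }y<\tfrac58 .
\end{equation}

Suppose the point exists, and let $h\ge a$ have the largest need at $x$. Then $\nu_h(x)\ge n_0(x)$, so no stage at all has a larger need. If $x<5/8$, then $h$ is low by \eqref{eq:high}. So \eqref{eq:track} applies to $h$. As $P_j$ is nondecreasing and $\rho(x)>1/4$, we get $D_j(x)\le\rho(x)P_j$ for all $j\ge h$.

Consider any mixture with $D_j\le\rho P_j$ for all $j\ge h$, and let $c\ge h$ maximize $D_c$. Appending $(O_c,z)$ with $z\le\rho/(1+\rho)$ leaves deficits at most $(1-z)\rho P_j$ for all $j\ge h$. For $j\le c$ this holds because $D_j$ drops by at least $zD_c$. For $j>c$ it follows from (R2) and $z\le(1-z)\rho$.

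Apply this step to $(A,x)$, raising the new weight continuously to $z=\rho(x)/(1+\rho(x))$. The deficits are then at most $zP_j$. Apply the step again with $\rho=z$. Stop as soon as the total weight is one. Two steps suffice, because $x+z+z/(1+z)$ increases with $x$ and exceeds $1$ at $x=1/2$. Let $T_y$ be the mixture at total weight $y$, with $T_y=(A,y)$ for $y\le x$. The anchor is $T_1$.

Since $y(1+x-y)\le(1+x)^2/4$, the quantity $4yD_j(T_y)/P_j$ is at most $b$ during the first step. During the second it is at most
\[
z(1+x+z)^2=b+z\bigl(2(1+x)z+z^2-b\bigr).
\]
For fixed $b$, the term $2(1+x)z+z^2$ decreases in $x$. It is below $1.0124$ at $x=0.5$ and below $0.996$ at $x=0.55$, and always $z<0.3063$. Therefore
\begin{equation}\label{eq:profile}
yD_j(T_y)\le0.999\,P_j/4\qquad\text{for }j\ge h,\ y\in[x,1].
\end{equation}
In particular every stage $j\ge h$ has need at most $-P_j/4000$ at the anchor. By (R1) and the choice of $h$, so does every earlier stage.

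\paragraph{The entry.}
It remains to join $(A,1)$ to $T_1$. Let $G(y)$ be the gain at stage $h$ from appending the new entries of $T_1$ to $(A,y)$. It is affine in $y$, with $G(x)\le G(0)\le(1-x)g$ and $G(x)\ge n_0(x)+1/4000$. Scale the new entries by $t\in[0,1]$, and give $A$ the weight $y=1-t(1-x)$. By submodularity the gain is concave in $t$. With (R1), this yields
\[
H_0\ge yg+tG(y)\ge xg+G(x)+(1-t)\bigl((1-x)g-G(x)\bigr)\Bigl(1-t\,\frac{1-x}x\Bigr)\ge\frac34+\frac1{4000}.
\]

\paragraph{The exit.}
Use the mixtures $T_y,(O_M,1-y)$, with $y$ decreasing to zero. If the anchor is $(A,0.98)$, first raise the weight of $O_M$ to $0.02$. If stage $M$ was discarded, there is nothing to prove. Otherwise the deficit is at most $yD_M(T_y)$ by (R2), and we need this to be at most $(1/4-c_0)P_M$. Inequalities \eqref{eq:track} and \eqref{eq:profile} cover all but two cases.

If $M$ is low and $y\le1/2$, interpolation with \eqref{eq:low} gives $yD_M(y)\le y(1-1.12y)P_M<0.23P_M$.

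If $M$ is high and $y\le5/8$, interpolate between $D_M(0)\le P_M/(1+\eta)$ and \eqref{eq:high}. For $\theta=0$, the resulting line lies strictly below $(1-y)P_M$ on $[0,5/8)$. Its product with $y$ is thus at most $(1/4-c')P_M$ on $[0,5/8]$, for a constant $c'>0$. Choosing $\theta<c'$ completes the proof.\qed

\subsection{Rounding Certificates}

\begin{lemma}\label{lem:lp}
Let $c_1,\dots,c_r$ be nonnegative vectors on a set $Y$, and let $\theta\in[0,1]$.
\begin{enumerate}
\item[(a)] Some $Y'\subseteq Y$ of size at most $\theta|Y|+r+1$ has $c_i(Y')\ge\theta c_i(Y)$ for all $i$.
\item[(b)] If $\theta|Y|$ is an integer, some $Y'$ of that size has $c_1(Y')\ge\theta c_1(Y)$, and $c_i(Y')\ge\theta c_i(Y)-(r+1)\|c_i\|_\infty$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of $\{z\in[0,1]^Y:\sum_e z_e=\theta|Y|,\ c_i\cdot z=\theta c_i(Y)\text{ for all }i\}$ has at most $r+1$ fractional coordinates. For (a), round them all up. For (b), round up the required number of them, choosing those with the largest $c_1$.
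\end{proof}

\begin{lemma}\label{lem:round}
Fix $\eps>0$. For all small enough $\delta>0$ and large enough $k$, the following holds in the setting of Lemma~\ref{lem:cert} if all members of $\mathcal F$ have size at most $k+1$. The anchor can be replaced by a set, and the entry and exit by paths, at level $3/4+c_0-\eps$ and with all sizes at most $(1-\delta)k$. The entry starts at a subset of $O_0$. The exit ends at a set $O'$ with $f(O'\cup R_M)\ge(1-\eps)P_M$.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_L$ be the $O(1)$ entries, and let $q$ be a large constant. Note that $P_j-P_i\le f(R_j)-f(R_i)$ for $i\le j$. Stages with $f(R_j)>4P_0$ therefore have level $4/5$ automatically. As in \cite{B26}, group the others by $f(R_j)$ into bins of width $P_0/q$. We test only stage $M$ and the first stage of each bin, at a loss of $P_0/q$.

For $i=1,\dots,L$ in turn, we build a chain $A_i^0\subseteq\dots\subseteq A_i^q=A_i$. Consider all unions $W$ of a tested $R_j$, one member of each earlier chain, and any subcollection of $A_{i+1},\dots,A_L$. There are $O(1)$ of them. Apply Lemma~\ref{lem:lp}(a) repeatedly to the marginal vectors of $A_i$ over these sets, with $\theta=(t-1)/t$ to pass from $A_i^t$ to $A_i^{t-1}$. Then $|A_i^t|\le tk/q+O(1)$ and
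\[
f(W\cup A_i^t)\ge(1-t/q)f(W)+(t/q)f(W\cup A_i).
\]
Using this for $i=L,\dots,1$ gives $f(R_j\cup\bigcup_iA_i^{t_i})\ge H_j(t_1/q,\dots,t_L/q)$ at all tested stages.

Represent the weights $(p_i)$ by $t_i=(\lfloor qp_i\rfloor-1)^+$. The resulting set has size at most $(1-1/q)k+O(1)$, and it changes $O(1)$ times along the certificate. Perform each change one element at a time, deletions first. Since $H_j$ is $P_0$-Lipschitz in each weight, the total loss is at most $(3L+1)P_0/q\le\eps P_0$.
\end{proof}

\subsection{Rounding without Loss}

\begin{lemma}\label{lem:four}
Let $\varphi$ be submodular, not necessarily monotone. Call $S$ \emph{linked} to $H$ if $\varphi\ge\omega$ on each of $S$, $H$, $S\cap H$ and $S\cup H$. Suppose $S$ is linked to $H$. If $S\setminus H\neq\varnothing$, deleting a suitable element of it keeps $S$ linked. If $H\setminus S\neq\varnothing$, so does inserting a suitable element of it.
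\end{lemma}
\begin{proof}
Deleting $v\in S\setminus H$ changes only $S$ and $S\cup H$. If some $v$ has $\varphi(S-v)\ge\varphi(S)$, submodularity gives $\varphi((S\cup H)-v)\ge\varphi(S\cup H)$, and we delete it. Otherwise every $v\in S\setminus H$ has positive marginal value over every subset of $S-v$. Then $\varphi(S-v)\ge\varphi(S\cap H)$ for all these $v$, and by \eqref{eq:avg} one of them has $\varphi((S\cup H)-v)\ge\omega$. For insertions, take complements.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $g$ be nonnegative, monotone and submodular. Let $G,H$ be disjoint with $0.8k\le|G|,|H|\le k'$, for an integer $k'\in[0.999k,k]$. Let $Q(x,y)=q_0+q_1x+q_2y-q_3xy$, with coefficients within $1/200$ of $0,1,1,1$. Assume that
\[
g(S)\ge Q(|S\cap G|/k,\,|S\cap H|/k)\qquad\text{for }S\in\{\varnothing,G,H,G\cup H\}.
\]
Let $w$ be the minimum of $Q$ on the segment $x+y=k'/k$, $x,y\ge0$. Then $G$ and $H$ are joined by a path of subsets of $G\cup H$ with sizes at most $k'$ and $g$-values at least $w^+=w+\sigma^2/4$.
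\end{lemma}
\begin{proof}
Replace $g$ by $\min\{g,2\}$. We are in the \emph{heavy} case if some $v\in G\cup H$ has $g(v)-g(\varnothing)>10^4/k$. In that case we keep $v$ throughout the exchanges below. Accordingly, we replace $g$ by $g(\cdot+v)$, decrease $k'$ by one, and add $(10^4/k)(1-xk/|G|)(1-yk/|H|)$ to $Q$.

In both cases the coefficients are now within $1/100$ of $0,1,1,1$. The minimizer $(x^*,y^*)$ on the segment thus lies in $[0.48,0.52]^2$, and the minimum $w'$ is below $0.773$. The two partial derivatives there have a common value $\kappa\in(0,1)$. In the heavy case the added term is at least $1225/k$ at the minimizer, so $w'\ge w+1000/k$. Otherwise $w'=w$.

\emph{A selection step.} Let $E=4\cdot10^4$. Take disjoint $W,Y,Z\subseteq G\cup H$ with $|Y|,|Z|\ge k/4$, and interpolate bilinearly the values of $g$ at $W$, $W\cup Y$, $W\cup Z$ and $W\cup Y\cup Z$. We can choose $Y'\subseteq Y$ and $Z'\subseteq Z$ of any prescribed sizes at least $4$ so that $g$ falls below this interpolation by
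\begin{itemize}
\item at most $E/k$ at $W\cup Y'$, $W\cup Y'\cup Z$, $W\cup Z'$ and $W\cup Y\cup Z'$;
\item nothing at $W\cup Y'\cup Z'$, or at most $64/k$ in the heavy case.
\end{itemize}
To choose $Y'$, let $c_2,c_3$ be the marginal vectors of $Y$ over $W$ and $W\cup Z$, and let $c_1=(1-t)c_2+tc_3$ with $t=|Z'|/|Z|$. To choose $Z'$, let $c_1,c_2,c_3$ be the marginal vectors of $Z$ over $W\cup Y'$, $W$ and $W\cup Y$. Outside the heavy case, apply Lemma~\ref{lem:lp}(b). In the heavy case, apply part (a) with the target size reduced by $4$, and fill up arbitrarily. This loses at most $32/k$ in each choice.

\emph{Jumping over the minimum.} Apply the step to $(\varnothing,G,H)$ to get $G'\subseteq G$ and $H'\subseteq H$, with $|G'|=\lfloor x^*k\rfloor$ and $|G'|+|H'|=k'$. Apply it again to $(H',G',H\setminus H')$, exchanging $s$ elements of $G'$ for $s$ elements of $H\setminus H'$. The resulting set $S$ lies at $(x,y)=(x^*-\sigma',y^*+\sigma')$ with $|\sigma'-\sigma|\le1/k$. So $Q(x,y)=w'+q_3\sigma'^2\ge w'+0.9\sigma^2$.

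In the second interpolation, the corners $H'$ and $G'\cup H$ have total weight at most $8\sigma$ at $S$. Their errors cost at most $8\sigma E/k\le\sigma^2/2$. The further $128/k$ of the heavy case is covered by $w'-w$. Hence $g(S)\ge w^+$.

The partial derivatives of $Q$ at $(x,y)$ are $\kappa-q_3\sigma'$ and $\kappa+q_3\sigma'$. With $\bar y=|H|/k-y\ge1/4$, $x\ge0.46$ and $2E/k\le\sigma/8$, we get
\begin{align*}
g(S\cap H)&\ge Q(x,y)-x(\kappa-q_3\sigma')-2E/k\ge w^+-\kappa x,\\
g(S\cup H)&\ge Q(x,y)+\bar y(\kappa+q_3\sigma')-2E/k\ge w^++\kappa\bar y .
\end{align*}
Also $g(H)\ge0.78$. So $S$ is linked to $H$ for $\varphi(A)=g(A)-\kappa|A|/k$ and $\omega=w^+-\kappa k'/k$.

By Lemma~\ref{lem:four}, we can repeatedly exchange an element outside $H$ for an element of $H$. After each exchange the size is $k'$, so $g\ge w^+$. We end at a superset of $H$, or at $H$ less one element, and pass to $H$. Symmetrically, an $s$-element exchange from $G'\cup H'$ toward $G$ gives a set that is joined to $G$. It differs from $S$ in at most $4s$ elements, and this is the one long step of the path.
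\end{proof}

\subsection{Crossings: Proof of Lemma~\ref{lem:cross}}

(a) Scale so that $p=1$. Apply Lemma~\ref{lem:exact} with $k'=k$ and $Q=\ell x+y(1-\zeta-\ell x)$, where $\ell=1+3\zeta$. The corner $G\cup H$ holds by monotonicity. At $x=1/2+t$ and $y=1-x$,
\[
Q=3/4+t^2+\zeta(1/4+4t+3t^2)\ge3/4+\zeta/4-4\zeta^2\ge3/4 .
\]

(b) Put $\tau=|R|/k$ and $\mu=|G|/k$, and define the affine function
\[
D(x)=\frac{1-f(R)-x\,f(G\mid R)/\mu}{1-\tau}.
\]
The bound on the excess gives $|D(0)-1|\le21\Gamma$. Let $\widehat D$ be affine with $\widehat D(0)=D(0)$ and $\widehat D(1/2)=1/2-\Gamma/4$. Writing $x=1/2+t$, we have
\[
\bigl|\widehat D(x)-(1-x)+\Gamma/4\bigr|\le43\Gamma|t| .
\]
Both polynomials below therefore have coefficients as required in Lemma~\ref{lem:exact}.

Suppose $D(\mu)\ge\widehat D(\mu)$. Apply Lemma~\ref{lem:exact} to $f$, $G$ and $H\setminus R$, with $k'=k$ and $Q=(1-1.01\Gamma)x+y\widehat D(x)$. The corner conditions hold because $f(H\setminus R)\ge1-f(R)$ and $f(H\setminus R\mid G)\ge1-f(G\cup R)=(1-\tau)D(\mu)$. On the segment,
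\[
Q\ge3/4-0.63\Gamma+t^2-44\Gamma|t|\ge3/4-0.63\Gamma-484\Gamma^2\ge\tfrac34e^{-\Gamma}.
\]
This gives the early path.

Suppose $D(\mu)<\widehat D(\mu)$. Apply Lemma~\ref{lem:exact} to $f(R\cup\cdot)$, $G$ and $H\setminus R$, with $k'=k-|R|$ and $Q=1-(1-\tau-y)\widehat D(x)$. Here $Q(0,0)=f(R)$, $Q(\mu,0)\le f(R\cup G)$, and $Q=1$ at the other two corners. On the segment,
\[
Q=1-x\widehat D(x)\ge3/4+\Gamma/8+t^2-44\Gamma|t|\ge3/4+\Gamma/8-484\Gamma^2\ge\tfrac34e^{\Gamma/100}.
\]
Inserting $R$ into $G$ and then following this path gives the late path.\qed

\subsection{The Schedule: Proof of Theorem~\ref{thm:det}}

Put $\eps=\min\{c_0,\eta\}/100$. Fix an integer $K\ge1000$ with $\eta/K\le\eps$, and put $N=5K^2$. Take $\delta\le\eta/20$ as in Lemma~\ref{lem:round}, and assume $\sigma^2\le c_0$. We construct a trajectory with ratio $\alpha$ and recourse $O(s)$. For $C_0\le C\le k$, a choice $s=\Theta(C)$ then proves the theorem.

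\paragraph{Finding cores.}
By \eqref{eq:avg}, every $k$-set $H$ contains a core of density at least $f(H)$. Let $R\subseteq H$ have size $\tau k\le\delta k$ and excess $\chi$. Since $f(H\setminus R)\ge f(H)-f(R)$,
\begin{equation}\label{eq:old}
H\setminus R\text{ contains a core of density at least }f(H)-\chi/(1-\tau).
\end{equation}
If $\chi\ge0$, complete $R$ at random to a core inside $H$, of size $\mu k$. Its expected value is at least $\mu f(H)+(1-\mu)\chi$. So for either sign of $\chi$,
\begin{equation}\label{eq:dense}
H\text{ contains a core of density at least }f(H)+|\chi|/5 .
\end{equation}

\paragraph{Gaps.}
Ignore initial arrivals of value zero. Cut the stream into blocks of $\lceil3N/\eta\rceil$ equal slots. Slots have length $\Theta(k)$, chosen so that three blocks contain at most $\delta k$ arrivals. The \emph{growth} of a time interval is the increase of $\ln\opt$ over it. In each block, a slot of least growth becomes a \emph{gap} if its growth is at most $\eta/N$. A block without a gap has growth at least $3$. By subadditivity, any suffix of $X_t$ containing such a block is worth at least $0.95\,\opt_t$. Append dummies so that the last gap follows the real stream and has growth zero.

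Let $X^j$ be the set of elements arriving before gap $j$. Let $O^j$ be an optimal $k$-set in $X^j$, and $a_j$ its value. Let $b_j$ be the optimum at the end of the gap. Put
\[
\gamma_j=\ln(b_j/a_j),\qquad\Gamma_j=\min\{\eta,\ \ln(a_{j+1}/b_j)\},
\]
with $\Gamma_0=\eta$, and $\Gamma_j=0$ for the last gap. Each gap has at least $N$ slots of its block on one side, so
\begin{equation}\label{eq:gap}
N\gamma_j\le\max\{\Gamma_{j-1},\Gamma_j\}.
\end{equation}
If $\Gamma_j<\eta$, then gaps $j$ and $j+1$ lie in consecutive blocks.

Split each gap into thirds. Recourse $C_1s$, for a suitable constant $C_1$, suffices to run ten paths within one third. Call a partial trajectory \emph{valid} if it has this recourse and ratio $\alpha$. A set \emph{can be held at $(j,i)$} if a valid trajectory holds it at the end of the $i$th third of gap $j$. Gap $j$ is
\begin{itemize}
\item \emph{reached} if $O^j$ can be held at $(j,1)$;
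\item \emph{ready} if some $k$-set $A\subseteq X^j$ with $\ln(b_j/f(A))\le\Gamma_j/K$ can be held at $(j,1)$.
\end{itemize}
Each extension below uses only later thirds, with at most ten paths in each. Outside the use of Lemma~\ref{lem:round}, whenever we wait, shrink to a core or extend a core, the held set contains a core of density at least $0.99$ times the current optimum. These operations therefore preserve validity.

It suffices to show that the last gap is ready. Suppose it is not. Let $n$ be the last ready gap, or $n=0$ if there is none.

\paragraph{Reached gaps force decay.}
Let $j>n$ be reached. As it is not ready, $\Gamma_j<K\gamma_j<\eta$. So $\gamma_j>0$, gap $j$ is not the last, and \eqref{eq:gap} gives $N\gamma_j\le\Gamma_{j-1}$. We can keep $O^j$ until gap $j+1$, which is not ready either. Hence $\Gamma_{j+1}<K(\gamma_j+\Gamma_j+\gamma_{j+1})$. By \eqref{eq:gap}, $(N-K)\gamma_{j+1}\le K(K+1)\gamma_j$, and thus $\gamma_{j+1}\le\gamma_j/2$. Consequently, if $n<j<J$ and gaps $j,\dots,J-1$ are reached, then
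\begin{equation}\label{eq:decay}
\ln(b_J/a_j)\le2(K+1)\gamma_j\le\Gamma_{j-1}/K .
\end{equation}
This has the following consequence.
\begin{quote}
$(\ast)$ If $j>n$ is reached, no core of density at least $(1+\Gamma_{j-1}/20)a_j$ can be held at $(j,2)$. In particular, $O^j$ contains no such core.
\end{quote}
Indeed, suppose we hold such a core, and gaps $j,\dots,J-1$ are reached. By \eqref{eq:decay} we can keep the core until gap $J$. There Lemma~\ref{lem:cross}(a) applies with $H=O^J$, $p=b_J$ and $\zeta=\Gamma_{j-1}/K$, so $J$ is reached. By induction the last gap is reached, which we have excluded.

\paragraph{Case 1: $\Gamma_n=\eta$.}
Let the buffer consist of the most recent arrivals outside $X^n$, up to three blocks' worth, where $X^0=\varnothing$. Freeze it when gap $n+1$ begins. Once it has dropped an element, it contains a block without a gap, and is worth at least $0.95\,\opt_t$ until it is frozen. If $n=0$, we hold only the buffer.

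If $n\ge1$, let $A$ witness that gap $n$ is ready. Add to $A$ a fictitious element of additive value $a_n-f(A)\le\eps a_n$, and call the result $O_0$. Let $\mathcal F$ consist of $O_0$ and all $k$-subsets of $X^n$. Let $R_0,\dots,R_M$ be the successive prefixes of $X^{n+1}\setminus X^n$. Then $O_0$ attains $P_0=a_n$, each $P_j$ is at least the current optimum, and $P_M\ge(1+\eta)P_0$.

Apply Lemma~\ref{lem:round} and omit the fictitious element. In the rest of gap $n$, shrink $A$, follow the entry, and insert the buffer. Then hold the anchor with the buffer. If the buffer is complete when gap $n+1$ begins, follow the exit. Rounding, the fictitious element and the growth within a gap each cost at most $\eps$. The ratio is thus at least $3/4+c_0-3\eps\ge\alpha$.

After the exit we hold a set of value at least $(1-2\eps)a_{n+1}$. It contains $R_M$, and $f(R_M)\ge a_{n+1}-a_n\ge0.99\eta a_{n+1}$. The excess of $R_M$ is therefore at least $0.9\eta a_{n+1}$, and \eqref{eq:dense} gives a core of density at least $(1+\eta/10)a_{n+1}$. If $n=0$ or the buffer is incomplete, the padded buffer is itself such a core. Lemma~\ref{lem:cross}(a), with $p=b_{n+1}$ and $\zeta=\eta/N$, joins this core to $O^{n+1}$. So gap $n+1$ is reached, contradicting $(\ast)$.

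\paragraph{Case 2: $\Gamma_n<\eta$.}
Say that we are \emph{ahead at $j$} if $\Gamma_{j-1}<\eta$, and the set $O^j\cap X^{j-1}$ contains a core of density at least $(1-\eta)a_j$ and can be held at $(j-1,2)$. Gap $j$ is then reached, by waiting and inserting the missing elements. We show that we are ahead at every $j>n$. This gives a contradiction, since the last gap is not reached.

\emph{The first step.} Write $\Gamma=\Gamma_n$, scale so that $a_{n+1}=1$, and let $A$ witness that gap $n$ is ready. Keeping $A$ does not make gap $n+1$ ready, so $\Gamma_{n+1}<K(2\Gamma+\gamma_{n+1})$. With \eqref{eq:gap}, this gives $\gamma_{n+1}\le\Gamma/K$. Thus
\[
b_n=e^{-\Gamma},\qquad b_{n+1}\le e^{\Gamma/K},\qquad f(A)\ge e^{-\Gamma-\Gamma/K}\ge1-1.01\Gamma .
\]
Let $\chi$ be the excess of $R=O^{n+1}\setminus X^n$ in $O^{n+1}$. We first show that gap $n+1$ is reached.

If $|\chi|>20\Gamma$, then $O^{n+1}$ contains a core of density at least $1+4\Gamma$. Lemma~\ref{lem:cross}(a), with $H=A$, $p=b_{n+1}$ and $\zeta=1.1\Gamma$, takes us to it in gap $n+1$. If $|\chi|\le20\Gamma$, apply Lemma~\ref{lem:cross}(b) to a densest core of $A$ and to $H=O^{n+1}$. Run the early path in gap $n$, or the late path in gap $n+1$. In all cases we can then hold $O^{n+1}$ at $(n+1,1)$.

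Now $(\ast)$ and \eqref{eq:dense} force $|\chi|<\Gamma/2$. By \eqref{eq:old}, $O^{n+1}\cap X^n$ contains a core of density at least $1-0.6\Gamma$. Lemma~\ref{lem:cross}(a), with $H=A$, $p=b_n$ and $\zeta=\Gamma/K$, takes us to it in the second third of gap $n$. After extending it, we are ahead at $n+1$.

\emph{The inductive step.} Suppose we are ahead at $j>n$. Write $\Gamma=\Gamma_{j-1}$ and scale so that $a_j=1$. Gap $j$ is reached, so \eqref{eq:decay} gives $b_{j+1}\le e^{\Gamma/K}$ and $\Gamma_j\le\Gamma/K$. By $(\ast)$ and \eqref{eq:dense}, the excess of $R=O^j\setminus X^{j-1}$ in $O^j$ is less than $\Gamma/2$ in absolute value.

The set $O^{j+1}\setminus X^{j-1}$ has at most $\delta k$ elements; let $\chi$ be its excess in $O^{j+1}$. If $|\chi|\ge\Gamma/2$, then $O^{j+1}$ contains a core of density at least $a_{j+1}+\Gamma/10$. We could keep $O^j$ until gap $j+1$ and move to this core by Lemma~\ref{lem:cross}(a), with $p=b_{j+1}$ and $\zeta=\Gamma/K$. Gap $j+1$ would be reached, contradicting $(\ast)$.

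Hence $|\chi|<\Gamma/2$, and \eqref{eq:old} gives a core $G\subseteq O^{j+1}\cap X^{j-1}$ of density at least $a_{j+1}-0.6\Gamma$. Apply Lemma~\ref{lem:cross}(b) to $G$, $H=O^j$ and $R$, and recall that we hold $H\setminus R$ at $(j-1,2)$. If the early path exists, run it backwards in the last third of gap $j-1$. Otherwise insert $R$ and run the late path backwards in the first third of gap $j$. In the second third of gap $j$, extend $G$ to $O^{j+1}\cap X^j$. We are now ahead at $j+1$, which completes the induction and the proof.\qed

\end{document}
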